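# Optimal rates of convergence for all singular values of the error in covariance matrix estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Zhang and Zhou (2010) found the minimax rate for the largest singular value of the error in estimating a bandable covariance matrix. We find the optimal rates for the whole sequence of singular values, over the same class of sub-Gaussian distributions and with no restriction on the dimension. One estimator attains all these rates at once, without knowing the decay rate $\alpha$. It is therefore rate optimal under every unitarily invariant norm. In particular, we obtain the minimax rates under all Schatten $q$-norms, which have a phase transition at $q=4\alpha+4$. The upper bound rests on a family of test matrices built by random hyperplane rounding. The lower bound uses one prior that is unfavorable at all scales.

## 1. Introduction

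Let $X_1,\dots,X_n$ be independent copies of a random vector in $\mathbb R^p$ with unknown mean and covariance matrix $\Sigma=(\sigma_{ij})$. When the coordinates have a natural order, the covariances often decay away from the diagonal. Bickel and Levina (2008) modeled this by the class
$$
\mathcal F_\alpha=\Big\{\Sigma:\ \max_j\sum_{i:|i-j|>k}|\sigma_{ij}|\le Mk^{-\alpha}\text{ for all }k\ge1,\ \ \lambda_{\max}(\Sigma)\le M_0\Big\}.
$$
Let $\mathcal P_\alpha$ be the set of distributions with $\Sigma\in\mathcal F_\alpha$ and
$$
\mathbb P\{|v^T(X_1-\mathbb EX_1)|>t\}\le e^{-\rho t^2/2}\qquad\text{for all }t>0,\ \|v\|_2=1 .
$$
Define $\mathcal P'_\alpha$ in the same way from the class $\mathcal G_\alpha$, in which the tail condition is replaced by $|\sigma_{ij}|\le M_1|i-j|^{-\alpha-1}$ for $i\ne j$. Then $\mathcal G_\alpha\subset\mathcal F_\alpha$ when $M_1\le\alpha M/2$.

Cai, Zhang and Zhou (2010), henceforth CZZ, proved that for $\log p=O(n)$ the minimax risk under the operator norm is
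$$
\inf_{\hat\Sigma}\sup_{\mathcal P_\alpha}\mathbb E\|\hat\Sigma-\Sigma\|^2\asymp\min\Big\{n^{-2\alpha/(2\alpha+1)}+\frac{\log p}n,\ \frac pn\Big\}.\tag{1}
$$
They also gave the rate under the Frobenius norm, and showed that their tapering estimator needs different bandwidths for the two norms.

Later work has extended (1) in several directions. Cai and Yuan (2012) attained it adaptively by block thresholding, and Bien, Bunea and Xiao (2016) analyzed convex banding under both norms. Chen, Gao and Ren (2018) allowed contamination, Ke et al. (2019) allowed heavy tails, and Al-Ghattas et al. (2024) treated covariance operators. For general unitarily invariant norms, Ma and Wu (2015) solved the unstructured covariance problem. Structured covariance estimation under Schatten norms is among the open problems in the survey of Cai, Ren and Zhou (2016). To our knowledge it has remained open for bandable matrices.

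The rate (1) cannot be lowered, but it describes only the worst direction of the error. We determine how many directions must carry an error of each size. Write $s_1(A)\ge s_2(A)\ge\cdots$ for the singular values of $A$. A unitarily invariant norm has the form $\|A\|_\Phi=\Phi(s_1(A),\dots,s_p(A))$, where $\Phi$ is a symmetric gauge function. For $0<x\le p$ put
$$
g(x)=\min\Big\{p,\ \Big(\frac{np}x\Big)^{1/(2\alpha+2)},\ n^{1/(2\alpha+1)}\Big\},\qquad h(x)=g(x)+\log\frac{ep}x,\qquad \varepsilon_x=\min\Big\{1,\sqrt{\frac{h(x)}n}\Big\}.
$$

**Theorem 1.** *There is an estimator $\hat\Sigma$, depending only on the data and on $\rho$, such that for all $\alpha,M,M_0>0$, $n\ge2$ and $p\ge1$,*
$$
\sup_{\mathcal P_\alpha}\ \mathbb E\max_{1\le j\le p}\frac{s_j^2(\hat\Sigma-\Sigma)}{\varepsilon_j^2}\le C.\tag{2}
$$
*For every unitarily invariant norm, and for every $1\le j\le cp$,*
$$
\inf_{\hat\Sigma}\sup_{\mathcal P_\alpha}\mathbb E\|\hat\Sigma-\Sigma\|_\Phi^2\asymp\Phi(\varepsilon_1,\dots,\varepsilon_p)^2,\qquad
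\inf_{\hat\Sigma}\sup_{\mathcal P_\alpha}\mathbb E\,s_j^2(\hat\Sigma-\Sigma)\asymp\varepsilon_j^2 .\tag{3}
$$
*The constants depend only on the parameters of the class, and not on $n$, $p$, $j$ or $\Phi$. The same statements hold for $\mathcal P_\alpha'$.*

Since $g(1)=\min\{p,n^{1/(2\alpha+1)}\}$, the operator norm case of (3) is (1), now capped at a constant and valid for all $p$. The Frobenius norm case is the second rate of CZZ. Thus the conflict between the two norms disappears once we go beyond tapering.

The upper bound has two main difficulties. First, an off-diagonal block of a matrix in $\mathcal F_\alpha$ need not be close to a matrix of low rank. We show instead that if a matrix has small row and column sums and many large singular values, then it correlates with a member of a small family of test matrices. Second, these tests are quadratic forms, and the Hanson–Wright inequality fails for general sub-Gaussian vectors. We find a substitute using the comparison theorem of van Handel (2025) and a coupling of Hua, Song and Tudose (2026).

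Section 2 defines the estimator. Section 3 proves Theorem 1 from three lemmas. Sections 4 and 5 treat Schatten norms and the inverse covariance matrix. The lemmas are proved in Section 6.

## 2. Methodology

Throughout, $C$ and $c$ denote positive constants depending only on the parameters of the class. We write $\langle A,T\rangle=\operatorname{tr}(A^TT)$. The largest absolute row or column sum of $A$ is denoted by $\ell(A)$, so that $\|A\|\le\ell(A)$. We use repeatedly that
$$
\varepsilon_y\le\varepsilon_x\le\sqrt{y/x}\ \varepsilon_y\qquad(0<x\le y\le p).\tag{4}
$$

Rescale the data so that $\rho=1$. Then $0\preceq\Sigma\preceq2I$. We may also assume that $p$ is a power of two: append zero coordinates, and delete them from the final estimate. This changes $h$ by a factor of at most two, and deleting rows and columns does not increase singular values. To remove the mean, set
$$
n'=\lfloor n/2\rfloor,\qquad Z_l=\frac{X_{2l}-X_{2l-1}}{\sqrt2},\qquad S=\frac1{n'}\sum_{l=1}^{n'}Z_lZ_l^T,\qquad N=S-\Sigma .
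$$

### Blocks

We use a dyadic blocking similar to that of Cai and Yuan (2012). The scale $k$ always ranges over powers of two. Let $I_{k,a}=\{(a-1)k+1,\dots,ak\}$, and call $I_{k,a}\times I_{k,b}$ a $k$-block with offset $b-a$. Blocks with the same size and offset occupy disjoint rows and disjoint columns.

Let $\mathcal U_k$ be the union of the $k$-blocks with offsets $-1,0,1$. Then $\mathcal U_k\subset\mathcal U_{2k}$, and $\mathcal U_{2k}\setminus\mathcal U_k$ is a union of $k$-blocks with offsets $\pm2,\pm3$. Let $\mathcal B_k$ consist of those with positive offset. Their entries satisfy $|i-j|>k$, so
$$
\ell(\Sigma_B)\le Mk^{-\alpha}\qquad(B\in\mathcal B_k).\tag{5}
$$

### Test matrices

Let $\phi_\eta(y)=\operatorname{sign}(y)(|y|-\eta)_+$. Let $\mathcal A_k$ be the set of vectors $a$ of $k$ positive integers with $\sum a_i^2\le4k$. For an integer $d\ge1$, consider the $k\times k$ matrices
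$$
\Big(a_ib_j\ \phi_{\sqrt{v/d}}\Big(\sin\frac{\pi\langle\xi_i,\xi'_j\rangle}{2d}\Big)\Big)_{i,j\le k},\qquad a,b\in\mathcal A_k,\quad \xi_i,\xi_j'\in\{-1,1\}^d,\quad v\in\{1,\dots,d\}.\tag{6}
$$
Fix a singular value decomposition of each. Let $\mathcal T_{k,d}$ consist of all matrices obtained by deleting the $l$ leading terms of such a decomposition, $0\le l<k$.

Every $a\in\mathcal A_k$ has $\sum a_i\le2k$, so $|\mathcal A_k|\le\binom{2k}k\le4^k$. Apart from the factors $a_i$, a matrix (6) has at most $2^d$ distinct rows. Hence
$$
|\mathcal T_{k,d}|\le16^k4^{kd}dk\le e^{7kd},\qquad \operatorname{rank}T\le2^d\quad(T\in\mathcal T_{k,d}).\tag{7}
$$

The *discrepancy* $D(A)$ of a $k\times k$ matrix $A$ is the smallest $t\ge0$ such that
$$
\|A\|\le C_0\Big\{\sqrt{\frac{k+t}n}+\frac{k+t}n\Big\}\tag{8}
$$
and, for all $d\ge1$ and $T\in\mathcal T_{k,d}$,
$$
|\langle A,T\rangle|\le C_0\Big(1+\frac t{\log 2k}\Big)\Big\{\|T\|_F\sqrt{\frac{kd}n}+\|T\|\frac{kd}n\Big\}.\tag{9}
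$$
Here $C_0$ is the absolute constant of Lemma 1 below. The function $D$ is finite and lower semicontinuous, so the minima below are attained.

### Estimation procedure

In the spirit of the Dantzig selector of Candès and Tao (2007), we look at each scale for the smallest $\ell$-norm compatible with the data.

1. For $B\in\mathcal B_k$ and $L\ge0$, let $D_B(L)=\min\{D(S_B-\Theta):\ell(\Theta)\le L\}$.
2. Let $\hat L_k$ be the smallest $L$ with $\sum_{B\in\mathcal B_k}\exp\{D_B(L)/2\}\le2np$. Put $\hat D_B=D_B(\hat L_k)$, and let $\Theta_B$ be a measurably chosen minimizer attaining $\hat D_B$.
3. Set $\tilde\Sigma_B=\Theta_B$ if $\hat D_B\le k$, and $\tilde\Sigma_B=S_B$ otherwise. Set $\tilde\Sigma=S$ on $\mathcal U_1$, and complete $\tilde\Sigma$ by symmetry.
4. Obtain $\hat\Sigma$ by projecting each eigenvalue of $\tilde\Sigma$ onto $[0,2]$.

By (8) and step 3, we always have
$$
\|\tilde\Sigma_B-S_B\|\le C_0\big\{\sqrt{2k/n}+2k/n\big\}\qquad(B\in\mathcal B_k).\tag{10}
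$$

## 3. Rate optimality under unitarily invariant norms

Theorem 1 follows from Theorems 2 and 3 below. Indeed, (2) gives both upper bounds in (3), because $\Phi$ is monotone in each coordinate.

### 3.1. Minimax upper bound

**Theorem 2.** *The estimator of Section 2 satisfies (2).*

The first lemma says that the noise has small discrepancy.

**Lemma 1.** *If the absolute constant $C_0$ is large enough, then $\mathbb P\{D(N_B)>t\}\le e^{-t}$ for every $k$-block $B$ and every $t\ge0$.*

The second lemma is deterministic, and is the main step of the proof.

**Lemma 2.** *Let $0<\beta<1/4$ and $0<L\le H$. Suppose that the $k\times k$ matrix $\Delta$ satisfies $\ell(\Delta)\le L$, $\|\Delta\|\le H(\sqrt{k/n}+k/n)$, and*
$$
|\langle\Delta,T\rangle|\le H\big\{\|T\|_F\sqrt{kd/n}+\|T\|\,kd/n\big\}\qquad(d\ge1,\ T\in\mathcal T_{k,d}).
$$
*Then, with a constant depending only on $H$ and $\beta$,*
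$$
s_l(\Delta)\le C\sqrt{\frac kn}\Big(\frac{nL^2}{kl}\Big)^\beta\qquad(1\le l\le k).
$$

For real $r,y\ge0$, let $\mathcal R(r,y)$ be the set of sums of a matrix of rank at most $r$ and a matrix of norm at most $y$. Equivalently, $A\in\mathcal R(r,y)$ when $s_{\lfloor r\rfloor+1}(A)\le y$. When matrices are added, both parameters add. For blocks of the same size and offset, the ranks add and the norms combine by their maximum.

We also need a fact about step 4. Suppose the spectrum of $\Sigma$ lies in an interval $J$, and $A$ is symmetric with $A-\Sigma\in\mathcal R(r,y)$. By Weyl's inequalities, at most $2r$ eigenvalues of $A$ are farther than $y$ from $J$. If $A_J$ is obtained by projecting the eigenvalues of $A$ onto $J$, it follows that
$$
A_J-\Sigma\in\mathcal R(3r,2y).\tag{11}
$$

**Proof of Theorem 2.** Let $\Omega$ be the event that, for every $k$, the sum of $\exp\{D(N_B)/2\}$ over all $k$-blocks with offset in $[-3,3]$ is at most $2np$. There are at most $7p/k$ such blocks, and each term has mean at most $2$ by Lemma 1. Hence
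$$
\mathbb P(\Omega^c)\le\sum_k\frac7{nk}\le\frac{14}n .
$$
Since $\|\hat\Sigma-\Sigma\|\le2$ and $\varepsilon_j\ge n^{-1/2}$, the event $\Omega^c$ contributes at most a constant to (2).

Put $\Lambda=\sqrt{n/p}\,\|N\|\,1\{p\le n\}$. Lemma 1 with $k=p$ gives $\mathbb E\Lambda^2\le C$. We shall show that on $\Omega$, for every real $0<x\le p$,
$$
\hat\Sigma-\Sigma\in\mathcal R\big(C_1x,\ C(1+\Lambda)\varepsilon_x\big),\tag{12}
$$
where $C_1\ge1$ is a constant. Taking $x=j/(2C_1)$ and using (4) then gives $s_j(\hat\Sigma-\Sigma)\le C(1+\Lambda)\varepsilon_j$ for all $j$, which proves the theorem.

Fix $x$, and let $K$ be the smallest power of two with $K\ge(8\alpha+32)h(x)$. If $K>n$, then $\varepsilon_x\ge c$ and (12) is immediate. Assume $K\le n$, so that $\varepsilon_x\asymp\sqrt{K/n}$. By (11), it suffices to prove (12) for $\tilde\Sigma$.

Summing (10) over the four offsets and the scales $k<K$ shows that
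$$
\text{the restriction of }\tilde\Sigma-S\text{ to }\mathcal U_K\text{ has norm at most }C\sqrt{K/n}.\tag{13}
$$
If $K\ge p$, this restriction is the whole matrix, and $\|N\|\le\Lambda\sqrt{K/n}$. So (12) holds.

Now let $K<p$. Then $g(x)<p$, so $g(x)\ge n^{1/(2\alpha+2)}$ and $\log n\le(2\alpha+2)g(x)$. For $k\ge K$ we therefore have
$$
t_k:=2\log(npk^2/x)\le(4\alpha+4)h(x)+4\log k\le k .
$$

*Entries in $\mathcal U_K$.* On $\Omega$, at most $2x/K^2$ of the $K$-blocks in $\mathcal U_K$ have $D(N_B)>t_K$. Together they have rank at most $2x/K$. The others have $\|N_B\|\le C\sqrt{K/n}$ by (8). With (13), this shows that the restriction of $\tilde\Sigma-\Sigma$ to $\mathcal U_K$ lies in $\mathcal R(2x,C\sqrt{K/n})$.

*Irregular blocks.* For $k\ge K$, call $B\in\mathcal B_k$ regular if $D(N_B)\le t_k$ and $\hat D_B\le t_k$. By the definitions of $\Omega$ and $\hat L_k$, at most $4x/k^2$ blocks of $\mathcal B_k$ are irregular. The irregular blocks of all scales, with their transposes, therefore contribute rank at most $\sum_k8x/k\le16x$.

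*Regular blocks.* By (5), $D_B(Mk^{-\alpha})\le D(N_B)$, so $\hat L_k\le Mk^{-\alpha}$ on $\Omega$. On a regular block we have $\tilde\Sigma_B=\Theta_B$, because $t_k\le k$. The error there is
$$
\Delta_B=\Theta_B-\Sigma_B=N_B-(S_B-\Theta_B),\qquad\text{with }\ \ell(\Delta_B)\le2Mk^{-\alpha}.
$$
If $K\ge n^{1/(2\alpha+1)}$, the regular blocks contribute a matrix of norm at most
$$
\sum_{k\ge K}8Mk^{-\alpha}\le CK^{-\alpha}\le C\sqrt{K/n},
$$
and (12) follows.

It remains to treat $K<\min\{p,n^{1/(2\alpha+1)}\}$. In this case $g(x)$ equals the middle term in its definition, so
$$
np/x\le K^{2\alpha+2},\qquad t_k\le(4\alpha+8)\log k\quad(k\ge K).
$$
Both $N_B$ and $S_B-\Theta_B$ satisfy (8) and (9) with $t=t_k$. Hence Lemma 2 applies to $\Delta_B$ with $L=2Mk^{-\alpha}$ and a constant $H$. Take
$$
\beta=\frac1{\alpha+4},\qquad r_k=\frac{xk}p\Big(\frac Kk\Big)^\alpha .
$$
Then $nk^{-2\alpha-1}/r_k\le(K/k)^{\alpha+2}$, and Lemma 2 gives
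$$
\Delta_B\in\mathcal R\Big(r_k,\ C\sqrt{K/n}\,(K/k)^{\alpha/(2\alpha+8)}\Big).
$$
Counting transposes, scale $k$ has at most $4p/k$ blocks, with four offsets. Its regular blocks thus contribute rank at most $4x(K/k)^\alpha$ and norm at most $C\sqrt{K/n}\,(K/k)^{\alpha/(2\alpha+8)}$. Summing these two geometric series over $k\ge K$ proves (12). ∎

### 3.2. Minimax lower bound

In this subsection $p$ and $\rho$ are arbitrary.

**Theorem 3.** *For every estimator $\hat\Sigma$, every unitarily invariant norm and every $1\le j\le cp$,*
$$
\sup\mathbb E\|\hat\Sigma-\Sigma\|_\Phi\ge c\,\Phi(\varepsilon_1,\dots,\varepsilon_p),\qquad\sup\mathbb E\,s_j(\hat\Sigma-\Sigma)\ge c\,\varepsilon_j ,
$$
*where the suprema are over the centered normal distributions in $\mathcal P'_\alpha$.*

Fix $0<\lambda_0<\min\{M_0,1/\rho\}$. We use two priors on matrices close to $\lambda_0I$. A normal distribution with $\lambda_{\max}(\Sigma)\le1/\rho$ satisfies the sub-Gaussian condition.

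Given the data, draw a second parameter from the posterior distribution, independently of the true one, and denote it by a prime. Then $(\text{data},\Sigma')$ and $(\text{data},\Sigma)$ have the same law. The following version of the standard affinity bound shows that the two draws often differ.

**Lemma 3.** *Let $\theta$ have independent discrete coordinates. Given $\theta$, let the data be $n$ observations from $N(0,\Sigma(\theta))$, where $\Sigma(\theta)$ has spectrum in $[\lambda_0/2,2\lambda_0]$. Suppose that changing $\theta_i$ from $a$ to $b$ always changes $\Sigma(\theta)$ by at most $\gamma$ in Frobenius norm. Then*
$$
\mathbb P\{\theta_i=a,\ \theta_i'=b\}\ge\mathbb P\{\theta_i=a\}\,\mathbb P\{\theta_i=b\}\exp(-C_2n\gamma^2),
$$
*where $C_2$ depends only on $\lambda_0$.*

Write $F_j(A)=\sum_{i\le j}s_i(A)$ for the Ky Fan norms. Below, $\tau>0$ is a sufficiently small constant.

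#### 3.2.1. A multiscale prior

This prior extends the construction of CZZ to all scales and to higher rank. Assume $p\ge4$. For each scale $k\le\min\{p/4,n^{1/(2\alpha+1)}\}$, let $r=r(k)$ be the largest power of two not exceeding $\min\{k,nk^{-2\alpha-1}\}$. On each block
$$
B=I_{k,4a-3}\times I_{k,4a-1},\qquad1\le a\le p/(4k),
$$
set
$$
\Sigma_B=\tau\sqrt{\frac r{kn}}\ \ \theta_B\otimes\mathbf 1_{k/r}^T .
$$
Here the $\theta_B$ are independent $k\times r$ matrices of independent uniform signs. These blocks lie in $\mathcal U_{2k}\setminus\mathcal U_k$, so different scales do not overlap. Complete $\Sigma$ by symmetry, with $\lambda_0$ on the diagonal and zeros elsewhere.

On $B$ we have $|i-j|<3k$ and $|\sigma_{ij}|\le\tau k^{-\alpha-1}$. Hence $|\sigma_{ij}|\le3^{\alpha+1}\tau|i-j|^{-\alpha-1}$ and $\|\Sigma-\lambda_0I\|\le C\tau$. For small $\tau$ the prior is supported in $\mathcal P'_\alpha$.

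Flipping one sign changes $\Sigma$ by $\tau\sqrt{8/n}$ in Frobenius norm. By Lemma 3, the matrix $W=\theta_B-\theta_B'$ satisfies $\mathbb E\|W\|_F^2\ge ckr$. Both $\theta_B$ and $\theta'_B$ have the prior law, so
$$
\mathbb E\sum_is_i^4(W)\le16\,\mathbb E\operatorname{tr}\{(\theta_B\theta_B^T)^2\}\le32k^2r .
$$
Hölder's inequality gives
$$
\mathbb E\sum_is_i(W)\ge\frac{(\mathbb E\|W\|_F^2)^{3/2}}{(\mathbb E\sum_is_i^4(W))^{1/2}}\ge cr\sqrt k .
$$

The nonzero singular values of $(\Sigma-\Sigma')_B$ are those of $\tau W/\sqrt n$. The direct sum of these blocks at scale $k$ therefore has rank at most $R=r\lfloor p/(4k)\rfloor$ and expected nuclear norm at least $cR\sqrt{k/n}$. This direct sum is obtained from $\Sigma-\Sigma'$ by taking a submatrix and then its block diagonal part. Neither operation increases $F_j$. Hence
$$
\mathbb EF_j(\Sigma-\Sigma')\ge c\min\{j,R\}\sqrt{k/n}.
$$

Given $j$, choose the largest scale $k\le\min\{p/4,g(j)\}$. Then $k\ge g(j)/8$ and $R\ge\frac1{16}\min\{p,npk^{-2\alpha-2}\}\ge j/16$. Thus
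$$
\mathbb EF_j(\Sigma-\Sigma')\ge cj\sqrt{g(j)/n}\qquad(1\le j\le p).\tag{14}
$$

#### 3.2.2. A diagonal prior

Let $\theta_1,\dots,\theta_p$ be independent with $\mathbb P\{\theta_i=t\}=2^{-t-1}$ for $t=0,1,2,\dots$. Let $\Sigma$ be diagonal with
$$
\sigma_{ii}=\lambda_0+\tau\min\{1,\sqrt{\theta_i/n}\}.
$$
For small $\tau$, Lemma 3 gives
$$
\mathbb P\{\theta_i=t,\ \theta_i'=0\}\ge2^{-t-2}e^{-C_2\tau^2t}\ge e^{-t}/4 .
$$
These events are independent over $i$, since the prior and the likelihood both factorize.

Take $t=\lfloor\log(ep/j)\rfloor\ge1$, and form $j$ disjoint groups of $\lfloor p/j\rfloor$ indices. In each group, at least one of the events occurs with probability at least $1-e^{-1/(8e)}$. Therefore
$$
\mathbb EF_j(\Sigma-\Sigma')\ge cj\min\big\{1,\sqrt{\log(ep/j)/n}\big\}\qquad(1\le j\le p).\tag{15}
$$

#### 3.2.3. Proof of Theorem 3

Choose one of the two priors by a fair coin, and draw $\Sigma'$ from the posterior under the chosen prior. If $p<4$, use the second prior only. The two pairs $(\text{data},\Sigma)$ and $(\text{data},\Sigma')$ still have the same law. Put $\bar s_i=\mathbb Es_i(\Sigma-\Sigma')$. By (14), (15) and (4),
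$$
\sum_{i\le j}\bar s_i\ge cj\varepsilon_j\ge\frac c2\sum_{i\le j}\varepsilon_i\qquad(1\le j\le p).\tag{16}
$$
The triangle inequality, Jensen's inequality and Ky Fan's dominance theorem (Bhatia, 1997, Chapter IV) now give
$$
2\,\mathbb E\|\hat\Sigma-\Sigma\|_\Phi\ge\mathbb E\|\Sigma-\Sigma'\|_\Phi\ge\Phi(\bar s_1,\dots,\bar s_p)\ge c\,\Phi(\varepsilon_1,\dots,\varepsilon_p).
$$

For the second assertion, note that every estimator satisfies
$$
\bar s_{2j-1}\le2\,\mathbb Es_j(\hat\Sigma-\Sigma).\tag{17}
$$
Applied to the estimator of Theorem 2, this shows that $\bar s_i\le C\varepsilon_i$ for all $i$. If $A\ge2$ is an integer and $Aj\le p$, then (4) and (16) yield
$$
c\sqrt A\,j\varepsilon_j\le\sum_{i\le Aj}\bar s_i\le Cj\varepsilon_j+Aj\,\bar s_{2j-1}.
$$
Taking $A$ to be a large constant gives $\bar s_{2j-1}\ge c\varepsilon_j$, and (17) completes the proof. ∎

### 3.3. Discussion

The first prior explains the form of the rate. For each scale $k\le p/4$ between $n^{1/(2\alpha+2)}$ and $n^{1/(2\alpha+1)}$, an error of order $\sqrt{k/n}$ is unavoidable in a fraction of order $nk^{-2\alpha-2}$ of the directions. The Frobenius norm is governed by the smallest of these scales and the operator norm by the largest.

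**Remark 1.** Over $\mathcal P_\alpha'$, the bound (2) can be attained in polynomial time. Replace steps 1–3 by soft thresholding of the singular values of each $S_B$, $B\in\mathcal B_k$, at the level on the right of (10). Then (10) still holds.

If $D(N_B)\le k$, Weyl's inequality gives $s_l(\tilde\Sigma_B)\le s_l(\Sigma_B)$ for all $l$. Since $\|\Sigma_B\|_F\le M_1k^{-\alpha}$ on $\mathcal G_\alpha$, it follows that
$$
s_l(\tilde\Sigma_B-\Sigma_B)\le C\min\big\{k^{-\alpha}l^{-1/2},\ \sqrt{k/n}+k/n\big\}.
$$
This implies both bounds on $\Delta_B$ used in the proof of Theorem 2, namely $\|\Delta_B\|\le Ck^{-\alpha}$ and the conclusion of Lemma 2. The argument does not extend to $\mathcal F_\alpha$, where $\|\Sigma_B\|_F$ can be of order $k^{1/2-\alpha}$.

**Remark 2.** The estimator of Section 2 involves exponentially many tests, and we do not know whether (2) is attainable in polynomial time over $\mathcal P_\alpha$. Like (1), our results determine rates and not exact constants, and they assume sub-Gaussian tails.

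## 4. Rate optimality under the Schatten norms

Let $\|A\|_{S_q}=(\sum_js_j^q(A))^{1/q}$. Put $k_0=n^{1/(2\alpha+2)}$, $k_1=\min\{p,n^{1/(2\alpha+1)}\}$ and $q_0=4\alpha+4$.

**Theorem 4.** *Fix $1\le q<\infty$. Over either $\mathcal P_\alpha$ or $\mathcal P_\alpha'$, with constants that may also depend on $q$,*
$$
\inf_{\hat\Sigma}\sup\ p^{-2/q}\,\mathbb E\|\hat\Sigma-\Sigma\|_{S_q}^2\asymp
\begin{cases}
p/n,&p\le k_0,\\
k_0/n,&p>k_0,\ q<q_0,\\
(k_0/n)\{\log(ek_1/k_0)\}^{2/q},&p>k_0,\ q=q_0,\\
(k_1/n)(k_0/k_1)^{q_0/q},&p>k_0,\ q>q_0 .
\end{cases}
$$

In particular, for $p\ge n^{1/(2\alpha+1)}$ the rate is $n^{-(2\alpha+1)/(2\alpha+2)}$ when $q<q_0$ and $n^{-(2\alpha+2/q)/(2\alpha+1)}$ when $q>q_0$. At $q=q_0$ the two exponents agree, and there is an additional factor $(\log n)^{2/q}$.

**Proof.** We have $1\le g(j)\le n$, and $p^{-1}\sum_j\{\log(ep/j)\}^{q/2}$ is bounded. By Theorem 1, the risk is therefore of order $n^{-1}\{p^{-1}\sum_jg(j)^{q/2}\}^{2/q}$.

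If $p\le k_0$, then $g\equiv p$. Otherwise $g(j)=\min\{k_1,k_0(p/j)^{2/q_0}\}$. The two terms are equal at $j=u_0p$, where $u_0=(k_0/k_1)^{q_0/2}\in[1/p,1]$. Hence
$$
\frac1p\sum_jg(j)^{q/2}\asymp u_0k_1^{q/2}+k_0^{q/2}\int_{u_0}^1u^{-q/q_0}\,du .
$$
Evaluating the integral gives the three remaining cases. ∎

## 5. Estimation of the inverse covariance matrix

Let $\tilde{\mathcal P}_\alpha$ be the part of $\mathcal P_\alpha$, or of $\mathcal P_\alpha'$, on which $\lambda_{\min}(\Sigma)\ge\delta$. Assume $0<\delta<\min\{M_0,1/\rho\}$.

**Theorem 5.** *For every unitarily invariant norm,*
$$
\inf_{\hat\Gamma}\sup_{\tilde{\mathcal P}_\alpha}\mathbb E\|\hat\Gamma-\Sigma^{-1}\|_\Phi^2\asymp\Phi(\varepsilon_1,\dots,\varepsilon_p)^2 .
$$
*One estimator, depending only on the data, $\rho$ and $\delta$, attains all these rates.*

**Proof.** Let $\check\Sigma$ be obtained by projecting the eigenvalues of $\hat\Sigma$ onto $[\delta,\infty)$. By (11), $s_j(\check\Sigma-\Sigma)\le2s_{\lceil j/3\rceil}(\hat\Sigma-\Sigma)$, so $\check\Sigma$ also satisfies (2). The identity $\check\Sigma^{-1}-\Sigma^{-1}=\check\Sigma^{-1}(\Sigma-\check\Sigma)\Sigma^{-1}$ gives
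$$
s_j(\check\Sigma^{-1}-\Sigma^{-1})\le\delta^{-2}s_j(\check\Sigma-\Sigma),
$$
which proves the upper bound.

For the lower bound, use the priors of Section 3.2 with $\lambda_0>\delta$ and $\tau$ small. Every estimator $\hat\Gamma$ then satisfies
$$
2\,\mathbb E\|\hat\Gamma-\Sigma^{-1}\|_\Phi\ge\mathbb E\|\Sigma^{-1}-\Sigma'^{-1}\|_\Phi\ge M_0^{-2}\,\mathbb E\|\Sigma-\Sigma'\|_\Phi ,
$$
and (16) applies as before. ∎

## 6. Proofs of auxiliary lemmas

### Proof of Lemma 1

We use the following result of van Handel (2025, Theorem 1.1). If a centered random vector $X$ satisfies $\mathbb P\{|v^TX|>t\}\le2e^{-t^2/2}$ for all unit $v$ and all $t\ge0$, then $\mathbb Ef(X)\le\mathbb Ef(c_*G)$ for every convex $f$. Here $G$ is standard normal and $c_*$ is universal.

Let $B=I\times J$, and let $Z$ be the restriction of $Z_1$ to the at most $2k$ coordinates in $I\cup J$. In this proof $N$ is restricted in the same way, and all constants are absolute. Applying the comparison to each of the two independent terms of $Z$, we get, with $\kappa=2c_*$,
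$$
\mathbb Ef(2Z/\kappa)\le\mathbb Ef(G)\qquad\text{for all convex }f.\tag{18}
$$

The usual covering argument with Bernstein's inequality shows that (8) fails for $N_B$ with probability at most $e^{-t}/4$; see Vershynin (2018, Section 4.7). It remains to show that (9) fails with probability at most $3e^{-t}/4$.

We may assume that $Z$ takes finitely many values. Indeed, its conditional expectations on increasing finite partitions satisfy (18) and converge to $Z$ almost surely and in $L^2$. The set of matrices violating (9) is open, so the bound passes to the limit by Fatou's lemma.

*Step 1: a coupling.* We construct a standard normal $G$ such that
$$
Z=\kappa\,\mathbb E(G\mid Z),\qquad V:=\operatorname{Cov}(G\mid Z)\preceq I.\tag{19}
$$
The construction is that of Hua, Song and Tudose (2026, Sections 3 and 4), and we include the short argument. Let $Z/\kappa$ take the values $z_i$ with probabilities $\pi_i>0$. Define
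$$
\Psi(a,b)=\mathbb E\log\sum_i\exp(a_i^TG+b_i)-\sum_i\pi_i(a_i^Tz_i+b_i).
$$
This function is unchanged by a common shift of the $a_i$ or of the $b_i$. We may therefore restrict it to the subspace where $\sum\pi_ia_i=0$ and $\sum\pi_ib_i=0$.

Put $f(y)=\max_i(a_i^Ty+b_i)$. On this subspace $f\ge0$, and (18) gives
$$
\sum_i\pi_i(a_i^Tz_i+b_i)=\tfrac12\sum_i\pi_i(2a_i^Tz_i+b_i)\le\tfrac12\mathbb Ef(G).
$$
Thus $\Psi\ge\frac12\mathbb Ef(G)$. The right side is continuous and positively homogeneous in $(a,b)$, and it is positive away from the origin. So $\Psi$ attains its minimum.

At a minimizer, the weights $w_i(y)=e^{a_i^Ty+b_i}/\sum_le^{a_l^Ty+b_l}$ satisfy $\mathbb Ew_i(G)=\pi_i$ and $\mathbb E[Gw_i(G)]=\pi_iz_i$. Given $G$, set $Z=\kappa z_i$ with probability $w_i(G)$. This proves the first part of (19). Each $w_i$ is log-concave, so the conditional law of $G$ has a log-concave density with respect to the standard normal law. By the inequality of Brascamp and Lieb (1976), its covariance is at most $I$.

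*Step 2: decomposition of the noise.* By (19), $ZZ^T=\kappa^2\{\mathbb E(GG^T\mid Z)-V\}$. Applying the coupling independently to each observation gives $N=\kappa^2(N_1-N_2)$, where
$$
N_1=\mathbb E\Big[\frac1{n'}\sum_l(G_lG_l^T-I)\,\Big|\,Z_1,\dots,Z_{n'}\Big],\qquad N_2=\frac1{n'}\sum_l(V_l-\mathbb EV_l).
$$
Extend each $T\in\mathcal T_{k,d}$ by zeros and symmetrize it, obtaining $\bar T$. Then $\langle N_B,T\rangle=\langle N,\bar T\rangle$. Neither $\|T\|$ nor $\|T\|_F$ increases, and $\operatorname{rank}\bar T\le2^{d+1}$ by (7). Put $w=1+t/\log2k$.

By Jensen's inequality, the moment generating function of $\langle N_1,\bar T\rangle$ is at most that of the corresponding Gaussian quadratic form. The Chernoff bound for the latter (Laurent and Massart, 2000) gives
$$
\mathbb P\big\{|\langle N_1,\bar T\rangle|>2\|T\|_F\sqrt{y/n'}+2\|T\|y/n'\big\}\le2e^{-y}.
$$
Take $y=8kd+t+3\le Cwkd$, and sum over $T$ and $d$ using (7). The contribution of $N_1$ then satisfies (9), outside an event of probability $e^{-t}/4$.

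The summands of $N_2$ are independent and centered, with operator norm at most $1$ and Frobenius norm at most $\sqrt{2k}$. We apply the bounded differences inequality to $\|N_2\|_F$, and the matrix Hoeffding inequality (Tropp, 2012, Theorem 1.3) to $\|N_2\|$. Outside an event of probability $e^{-t}/2$,
$$
\|N_2\|_F\le C\sqrt{\frac{k\,w\log2k}n},\qquad\|N_2\|\le C\sqrt{\frac{w\log2k}n}.
$$
Consequently, for all $d$ and $T\in\mathcal T_{k,d}$,
$$
|\langle N_2,\bar T\rangle|\le\|T\|_F\min\big\{\|N_2\|_F,\ 2^{(d+1)/2}\|N_2\|\big\}\le C\|T\|_F\sqrt{\frac{w\min\{k,2^d\}\log2k}n}.
$$
Finally, $\min\{k,2^d\}\log2k\le Ckd$, as one sees by treating $2^d\le\sqrt k$ and $2^d>\sqrt k$ separately. So the contribution of $N_2$ also satisfies (9). ∎

### Proof of Lemma 2

Write $s_l=s_l(\Delta)$, and choose $r$ to maximize $l^\beta s_l$. Put $m=nL^2/k$ and $z=r/m$. It suffices to prove that
$$
s_r\le C\sqrt{k/n}\ z^{-\beta}.\tag{20}
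$$

If $z<1$, then $m>1$, so $k/n<H^2$. In this case (20) follows from the assumed bound on $\|\Delta\|$. If $z\ge1$ and $mr\le1$, then $s_r\le L=\sqrt{km/n}\le\sqrt{k/n}\,z^{-1/4}$, which also gives (20).

Assume from now on that $z\ge1$ and $mr>1$. Set
$$
v=1+\lceil5\log z\rceil,\qquad d=v\lceil\sqrt{mr}\,\rceil,\qquad\eta=\sqrt{v/d}.
$$
Then
$$
e^{-v/5}\le z^{-1/2}\le d/r\le2vz^{-1/2},\qquad\eta L\le\sqrt{k/n}\ z^{-1/4}.\tag{21}
$$

*Step 1: rounding the singular vectors.* Let the $k\times r$ matrices $U$ and $V$ contain the $r$ leading left and right singular vectors of $\Delta$. Denote their rows by $U_i$ and $V_j$. Then $\langle\Delta,UV^T\rangle\ge rs_r$ and $\|UV^T\|_F^2=r$. Put
$$
a_i=1+\lfloor\sqrt{k/r}\,\|U_i\|_2\rfloor,\qquad b_j=1+\lfloor\sqrt{k/r}\,\|V_j\|_2\rfloor .
$$
Since $\sum\|U_i\|_2^2=\sum\|V_j\|_2^2=r$, we have $a,b\in\mathcal A_k$.

The vectors $\sqrt{k/r}\,U_i/a_i$ and $\sqrt{k/r}\,V_j/b_j$ have length at most one. Extend them to unit vectors $u_i$ and $u_j'$ in $\mathbb R^{r+2}$, using one new coordinate for the first family and the other for the second. With $c_{ij}=\langle u_i,u'_j\rangle$,
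$$
(UV^T)_{ij}=(r/k)\,a_ib_jc_{ij}.
$$

We now apply the hyperplane rounding of Goemans and Williamson (1995), used here as a dimension reduction of Johnson–Lindenstrauss type. Let $\gamma_1,\dots,\gamma_d$ be independent standard normal vectors in $\mathbb R^{r+2}$, and define
$$
\xi_{il}=\operatorname{sign}\langle\gamma_l,u_i\rangle,\qquad\xi'_{jl}=\operatorname{sign}\langle\gamma_l,u'_j\rangle,\qquad\hat c_{ij}=\sin\frac{\pi\langle\xi_i,\xi_j'\rangle}{2d}.
$$
Expectations below refer to this randomization only. Since $\mathbb E\xi_{il}\xi'_{jl}=(2/\pi)\arcsin c_{ij}$, the variance bound and Hoeffding's inequality give
$$
\mathbb E|\hat c_{ij}-c_{ij}|\le2/\sqrt d\le2\eta,\qquad\mathbb P\{|\hat c_{ij}-c_{ij}|>y\}\le2e^{-dy^2/5}.
$$
Integrating the tail bound yields $\mathbb E(|\hat c_{ij}-c_{ij}|-\eta)_+^2\le10e^{-v/5}/d$.

Let $T_{ij}=(r/k)\,a_ib_j\phi_\eta(\hat c_{ij})$. This is a positive multiple of a matrix (6). From $|\phi_\eta(\hat c)|\le|c|+(|\hat c-c|-\eta)_+$ and (21) we obtain
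$$
\mathbb E\|T\|_F^2\le2r+320r^2e^{-v/5}/d\le18^2r.\tag{22}
$$
Moreover, $\mathbb E|c_{ij}-\phi_\eta(\hat c_{ij})|\le3\eta$, and
$$
\sum_{i,j}|\Delta_{ij}|a_ib_j\le\tfrac12\sum_{i,j}|\Delta_{ij}|(a_i^2+b_j^2)\le4kL .
$$
Therefore
$$
rs_r\le\langle\Delta,UV^T\rangle\le\mathbb E\langle\Delta,T\rangle+12\eta rL.\tag{23}
$$

*Step 2: removing the leading part of the test.* Let $\omega=52^{-4}$. Write $T=T'+T''$, where $T'$ consists of the $\lfloor\omega r\rfloor$ leading terms of the singular value decomposition.

By the choice of $r$, we have $s_l\le(r/l)^{1/4}s_r$ for $l\le r$. Hence $\sum_{l\le\omega r}s_l^2\le2\sqrt\omega\,rs_r^2$. Von Neumann's trace inequality and (22) give
$$
\mathbb E\langle\Delta,T'\rangle\le18\sqrt2\,\omega^{1/4}rs_r\le rs_r/2 .
$$

The remainder $T''$ is a positive multiple of a member of $\mathcal T_{k,d}$. It satisfies $\|T''\|_F\le\|T\|_F$ and $\|T''\|\le\|T\|_F/\sqrt{\omega r}$. Put $y=\sqrt{kd/(nr)}$. The hypothesis of the lemma and (22) give
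$$
\mathbb E\langle\Delta,T''\rangle\le Cr(y+y^2).
$$
Substituting both bounds into (23) yields $s_r\le24\eta L+C(y+y^2)$.

If $y\le1$, then $y^2\le y$. If $y>1$, then $s_r\le L\le Hy$. In either case, by (21),
$$
s_r\le C(\eta L+y)\le C\sqrt{k/n}\ \sqrt v\,z^{-1/4}.
$$
Since $v\le2+5\log z$ and $\beta<1/4$, this proves (20). ∎

### Proof of Lemma 3

Let $f$ be the marginal density of the data. Let $f_a$ and $f_b$ be its conditional densities given $\theta_i=a$ and $\theta_i=b$, and let $\pi_a$ and $\pi_b$ be the corresponding prior probabilities. By the Cauchy–Schwarz inequality,
$$
\mathbb P\{\theta_i=a,\ \theta'_i=b\}=\pi_a\pi_b\int\frac{f_af_b}f\ge\pi_a\pi_b\Big(\int\sqrt{f_af_b}\Big)^2 .
$$
Both $f_a$ and $f_b$ are mixtures over the remaining coordinates of $\theta$, with the same mixing law. The affinity $\int\sqrt{f_af_b}$ is jointly concave. It is therefore at least the infimum of the affinities between the normal samples with covariances $\Sigma_a$ and $\Sigma_b$, obtained by fixing those coordinates.

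By Jensen's inequality, the square of such an affinity is at least $e^{-\mathrm{KL}}$. Here
$$
\mathrm{KL}=\frac n2\sum_l(\mu_l-1-\log\mu_l),
$$
where the $\mu_l\in[1/4,4]$ are the eigenvalues of $\Sigma_b^{-1/2}\Sigma_a\Sigma_b^{-1/2}$. This is at most $Cn\sum_l(\mu_l-1)^2\le C_2n\gamma^2$. ∎
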